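# Subfields of liouvillian extensions: optimal structure and the smallest tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan proved that a differential subfield $K$ of a liouvillian extension of $k$ is built by successively adjoining solutions of linear differential equations. We characterise these subfields, with no hypothesis on the constants, and find the optimal bound for the orders of the equations. When there are no new constants, we prove that $K$ is itself liouvillian if and only if its module of Kähler differentials is unipotent. We deduce that $K$ lies in a unique smallest liouvillian extension, so that intersections of liouvillian extensions are liouvillian. Up to algebraic closure, smallest towers also exist for iterated strongly normal extensions. If $K$ has transcendence degree $n$, their transcendence degree is at most $n(n+2)$, and this is sharp.

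## 1. Introduction

Fields are ordinary differential fields of characteristic zero, and subfields and embeddings respect the derivation. We write $C_F$ for the constants of $F$ and $\bar F$ for its algebraic closure.

An extension $E/k$ is *liouvillian* if there is a tower $k=E_0\subseteq\dots\subseteq E_m=E$ with $E_i=E_{i-1}(t_i)$, where $t_i$ is algebraic over $E_{i-1}$, or an *integral* ($t_i'\in E_{i-1}$), or an *exponential* ($t_i'/t_i\in E_{i-1}$). The transcendental steps are called *quadratures*. A *first-order tower* is a finite tower each of whose steps is finite or has the form $N(u)/N$, with $u$ transcendental and $u'=au+b$ for some $a,b\in N$.

### Previous results

Let $k\subseteq K\subseteq E$ with $E/k$ liouvillian. The main theorem of Srinivasan [S17, Theorem 2.2] has four parts.

- **I.** $K=k\langle u_1,\dots,u_l\rangle$, where $u_i$ satisfies a homogeneous linear differential equation over $k\langle u_1,\dots,u_{i-1}\rangle$.
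- **II.** If $E$ is built from integrals alone and $C_E=C_k$, then so is $K$.
- **III.** If $k$ is algebraically closed and $K\ne k$, then some $u\in K\setminus k$ satisfies $u'=au+b$ over $k$.
- **IV.** If moreover $k=C_k$, one can take $u'=1$ or $u'=au$.

This has since been developed in two directions.

First, $K$ is a first-order tower under additional hypotheses. Srinivasan [S20] treats subfields that are algebraically closed in $E$. (I rely on the account of that paper in [RS].) Roy and Srinivasan [RS, Corollary 3.2] treat Picard–Vessiot extensions with connected solvable group and algebraically closed constants. The conclusion fails in general, for example for $\mathbb C(x)\langle\cosh\sqrt x\rangle$ over $\mathbb C(x)$; see [RS, §3].

Second, over algebraically closed constants, $E$ can be replaced by an iterated strongly normal extension. Kumbhakar, Roy and Srinivasan [KRS] treat subfields of transcendence degree one. Kumbhakar and Srinivasan [KS, Theorem 1.3], building on Nishioka and Umemura, prove that any intermediate field is a tower each of whose steps *embeds* in a strongly normal extension. Related bounds on the number of independent solutions of an equation are proved in [FLLN].

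These results do not bound the orders in I, decide when $K$ is liouvillian, or compare the different towers containing $K$. We settle these three questions.

### New results

Call a finitely generated extension $F/N$ a *block of dimension $d\geq1$* if $N$ is algebraically closed in $F$ and
$$F\bar N=\bar N(y_1,\dots,y_d),\qquad y_j'=a_jy_j+b_j,\qquad a_j,b_j\in\bar N,$$
with $y_1,\dots,y_d$ algebraically independent over $\bar N$.

Let $\mu(n)$ be the least integer such that, for $1\le r\le n$, every finite subgroup of $\mathrm{GL}_r(\mathbb Z)$ has an orbit of size at most $\mu(n)$ in $\mathbb Z^r\setminus\{0\}$. We shall see that $2n\le\mu(n)\le\tau_n$, where $\tau_n$ is the kissing number in dimension $n$, and that
$$\mu(1)=2,\qquad \mu(2)=6,\qquad \mu(8)=240,\qquad \mu(24)=196560.$$

**Theorem 1.** *No assumption is made on constants.*

*(a) An extension $K/k$ embeds in a liouvillian extension of $k$ if and only if there is a tower $k=K_0\subseteq\dots\subseteq K_l=K$ whose steps are finite extensions and blocks.*

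*(b) The tower can be chosen so that every block step, of dimension $d$ say, is $K_i=K_{i-1}\langle u_i\rangle$, where $u_i$ satisfies a homogeneous linear differential equation over $K_{i-1}$ of order at most $\mu(d)$.*

*(c) The bound is optimal. For each $n\geq 1$ there are fields $k\subset K\subseteq E$, with $E/k$ liouvillian, $C_E=C_k=\mathbb C$ and $1\le\operatorname{trdeg}(K/k)\le n$, such that no element of $K\setminus k$ satisfies a nonzero homogeneous linear differential equation over $k$ of order less than $\mu(n)$.*

The Kähler differentials $\Omega_{K/k}$ form a differential module over $K$, with
$$D(f\,dg)=f'\,dg+f\,d(g').$$
A differential module is *unipotent* if all its composition factors are isomorphic to the trivial module $(K,{}')$.

**Theorem 2.** *Let $U/k$ be an extension with $C_U=C_k$, not necessarily algebraically closed. Let $k\subseteq K\subseteq E\subseteq U$ with $E/k$ liouvillian, and put $n=\operatorname{trdeg}(K/k)$.*

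*(a) $K/k$ is liouvillian if and only if $\Omega_{K/k}$ is unipotent.*

*(b) Among the liouvillian extensions of $k$ in $U$ that contain $K$ there is a smallest one, $H$. It is generated over $K$ by the entries of a fundamental matrix of the direct sum of the composition factors of $\Omega_{K/k}$. In particular, the intersection of any nonempty family of liouvillian extensions of $k$ in $U$ is liouvillian.*

*(c) Among all liouvillian towers in $U$ containing $K$, any tower with top field $H$ minimises both the number of transcendental integrals and the number of transcendental exponentials. Each minimum is at most $n$, and both can equal $n$.*

*(d) The composition factors of $\bar K\otimes_K\Omega_{K/k}$ have dimension one, say $De_i=a_ie_i$ for $1\le i\le n$. The least number of quadratures in a liouvillian tower in $U$ containing $K$ is exactly $n+\rho$, where $\rho$ is the rank of the subgroup generated by $a_1,\dots,a_n$ in $\bar K/\{f'/f: f\in\bar K^\times\}$.*

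Concretely, let $y\in E$ have minimal equation $P(y,\dots,y^{(n)})=0$ over $k$. Then $\Omega_{k\langle y\rangle/k}$ is the cyclic module defined by the linearised operator $\sum_j(\partial P/\partial y^{(j)})\,\partial^j$. So $k\langle y\rangle$ is liouvillian exactly when this operator, made monic, is a product of factors $\partial-f'/f$ with $f\in k\langle y\rangle^\times$.

For the last theorem, let $C_k$ be algebraically closed and let $U\supseteq k$ be differentially closed with $C_U=C_k$. Every extension of $k$ without new constants lies in such a $U$, namely its differential closure. Call $L\subseteq U$ *classical over $k$* if there is a chain $\bar k=L_0\subseteq\dots\subseteq L_s=L$ in which $L_j$ is the algebraic closure of a strongly normal extension of $L_{j-1}$. These are exactly the algebraic closures of iterated strongly normal extensions (§6).

**Theorem 3.** *Let $K/k$ have transcendence degree $n$ and lie in a classical field. Then there is a smallest classical field $\widehat K\subseteq U$ containing $K$, and*
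$$\operatorname{trdeg}(\widehat K/k)\le n(n+2).$$
*For $k=\mathbb C(x)$, equality occurs for every $n$.*

Along the way we reprove II–IV and the first-order tower theorem for relatively algebraically closed subfields. No novelty is claimed for those. Nor is it claimed for the bare fact that $2n$ quadratures suffice, which follows by iterating III.

The use of differentials follows Ax and Rosenlicht [R76]. Expansion in Puiseux series is a classical device of Liouville's theory. The argument for Lemma 6.1(a) is Wielandt's, and Lemma 6.1(b) is a classical bound for primitive actions.

## 2. Preliminaries

We use the following standard facts.

**(P1)** The constants of $\bar F$ form the algebraic closure of $C_F$. If $E/k$ is liouvillian, every intermediate field $N$ is finitely generated over $k$, and $E/N$ is liouvillian.

**(P2) Galois descent.** Let $k$ be algebraically closed in $F$. Then $F\bar k=\bar k\otimes_kF$. The group $\Gamma=\operatorname{Gal}(\bar k/k)$ acts on this field by differential automorphisms, with finite orbits. Every $\Gamma$-stable $\bar k$-subspace is $\bar k\otimes_k W$ for a unique $k$-subspace $W\subseteq F$.

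**(P3) The Kolchin–Ostrowski theorem** [K68]. Let $N\subseteq F$ have the same constants. Let $x_i\in F$ be integrals and $y_j\in F^\times$ exponentials over $N$. If these elements are algebraically dependent over $N$, then $N$ contains a nontrivial $C_N$-linear combination of the $x_i$ or a nontrivial power product of the $y_j$.

For $N$ algebraically closed and $C_F=C_N$, put
$$\Lambda(F/N)=\{y\in F^\times: y'/y\in N\}/N^\times .$$
This abelian group is torsion-free. By (P3), representatives of $\mathbb Z$-independent classes are algebraically independent over $N$.

**(P4) Differential modules.** Write $M(a)$ for the one-dimensional module with $De=ae$. Over a field $F$ it is trivial if and only if $z'=az$ for some $z\in F^\times$. By the Jordan–Hölder theorem, unipotence passes to submodules, quotients and extensions. It is also preserved by extension of scalars.

Semisimplicity is preserved by finite extension of scalars. Indeed, for a simple module and a Galois extension, the socle of the extended module is Galois-stable, so it descends and is everything. For a subextension of a Galois extension, average an equivariant projector over the relative Galois group.

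**(P5) Differentials** [R76]. For $F/k$ finitely generated, $\Omega_{F/k}$ has dimension $\operatorname{trdeg}(F/k)$. Elements of $F$ are algebraically independent over $k$ if and only if their differentials are linearly independent. For $k\subseteq K\subseteq F$ there is an exact sequence of differential modules
$$0\to F\otimes_K\Omega_{K/k}\to\Omega_{F/k}\to\Omega_{F/K}\to0.\tag{1}$$
We have $D(dt)=d(t')$ and $D(dt/t)=d(t'/t)$. Induction with (1) therefore shows that $\Omega_{E/k}$ is unipotent whenever $E/k$ is liouvillian.

## 3. The first step

The next proposition is statement III. The proof in the arXiv version of [S17] uses its Lemma 2.1, which treats a $k$-basis of a field $M$ as a $K$-basis of the compositum $KM$. This is not valid when both extensions are transcendental, so we give an independent proof.

**Proposition 3.1.** *Let $k$ be algebraically closed, $E/k$ liouvillian and $k\subsetneq K\subseteq\bar E$. Then some $u\in K\setminus k$ satisfies $u'=au+b$ with $a,b\in k$.*

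*Proof.* We use induction on $\operatorname{trdeg}(E/k)$, the case of degree $0$ being vacuous. The first nontrivial step of the tower gives $t\in E\setminus k$ with $t'=f$ or $t'=ft$, where $f\in k$.

*Case 1: $t$ is algebraic over $K$.* Let $\sum_{j\le m}p_jT^j$ be its monic minimal polynomial. Differentiating $\sum p_jt^j=0$ and using minimality gives, for $j<m$,
$$p_j'=-(j+1)fp_{j+1}\qquad\text{or}\qquad p_j'=(m-j)fp_j,$$
respectively. Not all $p_j$ lie in $k$. Take $u=p_j$ with $j$ maximal such that $p_j\notin k$.

*Case 2: $t$ is transcendental over $K$.* Put $M=\overline{k(t)}\subseteq\bar E$. The fields $K$ and $M$ are free over the algebraically closed field $k$, hence linearly disjoint. In particular $KM\ne M$. By induction applied to $EM/M$, there is $w\in KM\setminus M$ with $w'=\alpha w+\beta$ and $\alpha,\beta\in M$.

For $F=k$ or $F=K$, let $\mathcal P(F)=\bigcup_N F((t^{-1/N}))$, with the termwise derivation
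$$(ct^q)'=c't^q+qc\,t^{q-1}t'.$$
This derivation does not raise the leading exponent. By Puiseux's theorem, $M$ embeds in $\mathcal P(k)$ over $k(t)$. Comparing coefficients shows that $K$ and $\mathcal P(k)$ are linearly disjoint over $k$. Hence $KM$ embeds in $\mathcal P(K)$, and $KM\cap\mathcal P(k)=M$. The embedding respects derivations because it does so on $K(t)$, over which $KM$ is algebraic.

Thus the series $w$ has a coefficient outside $k$. Let $q$ be the largest exponent whose coefficient $u$ is not in $k$. Write $w=p+v$, with $p\in\mathcal P(k)$ and $v=ut^q+\text{lower terms}$. Then $v'=\alpha v+c$ for some $c\in\mathcal P(k)$. Also
$$v'=(u'+q\varepsilon u)t^q+\text{lower terms},$$
where $\varepsilon=0$ if $t'=f$, and $\varepsilon=f$ if $t'=ft$.

Suppose $\alpha$ had leading term $\alpha_et^e$ with $e>0$. The coefficient of $t^{q+e}$ would give $\alpha_eu+c_{q+e}=0$, contradicting $u\notin k$. So $\alpha$ has no positive exponents, and the coefficient of $t^q$ gives $u'=(\alpha_0-q\varepsilon)u+c_q$. ∎

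Statement IV follows by an affine change of $u$.

**Lemma 3.2.** *Let $E/k$ be liouvillian and $k\subsetneq K\subseteq E$, with $k$ algebraically closed in $K$. There is a finite-dimensional differential $k$-subspace $V$, with $k\subsetneq V\subseteq K$, such that $V/k$ is simple and $\bar k\otimes(V/k)$ is a direct sum of one-dimensional modules.*

*Proof.* Proposition 3.1 gives $u\in K\bar k\setminus\bar k$ satisfying a first-order linear equation over $\bar k$. By (P2), the $\bar k$-span of $1$ and the finitely many $\Gamma$-conjugates of $u$ is $\bar k\otimes V_1$, for a differential subspace $V_1\subseteq K$. The module $\bar k\otimes(V_1/k)$ is a sum of one-dimensional modules. Each of its submodules is therefore a direct sum of such modules. Let $V/k$ be any simple submodule of $V_1/k$. ∎

## 4. Proof of Theorem 1

### The function $\mu$

A finite subgroup of $\mathrm{GL}_r(\mathbb Z)$ preserves an inner product and permutes the shortest nonzero lattice vectors. There are at most $\tau_r$ of these, so $\mu(n)\le\tau_n$. Every nonzero orbit of the group of signed permutations spans $\mathbb Q^n$ and is stable under $-1$, so $\mu(n)\ge2n$.

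The kissing numbers in dimensions $1,2,8,24$ are $2,6,240,196560$ [CS]. The following groups have no smaller nonzero orbit.

- In dimensions $1$ and $2$, take $\{\pm1\}$ and the rotation group of order $6$.
- In dimension $8$, take the Weyl group of $E_8$. Stabilisers of nonzero vectors are proper parabolic subgroups, of index at least $240$.
- In dimension $24$, take the automorphism group of the Leech lattice. It is irreducible and contains $-1$, and its quotient $\mathrm{Co}_1$ has no proper subgroup of index less than $98280$ [At].

Only the inequalities $2n\le\mu(n)<\infty$ are needed below.

### Construction of the tower

Let $K$ lie in a liouvillian extension of $k$. The algebraic closure of $k$ in $K$ is finite over $k$, and we take it as a first step. By (P1) and induction on the transcendence degree, it is enough to prove the following.

*If $k\ne K$ is algebraically closed in $K$, then $K$ contains a block $k\langle u\rangle$, of some dimension $d$, where $u$ satisfies a homogeneous linear equation of order at most $\mu(d)$.*

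If $K$ contains a constant $u\notin k$, then $k(u)$ is such a block. So assume $C_K=C_k$. Then $K\bar k$ and $\bar k$ have the same constants. The group $\Gamma=\operatorname{Gal}(\bar k/k)$ acts with finite orbits on $\Lambda=\Lambda(K\bar k/\bar k)$.

*Case 1: $\Lambda\neq1$.* Choose a nontrivial finitely generated $\Gamma$-stable subgroup of least rank $d$. The group $\Gamma$ acts on it through a finite subgroup of $\mathrm{GL}_d(\mathbb Z)$. Hence it contains a class $[y]\neq1$ with at most $\mu(d)$ conjugates. By (P2),
$$\sum_{\gamma\in\Gamma}\bar k\,\gamma(y)=\bar k\otimes W$$
for a differential subspace $W\subseteq K$ of dimension at most $\mu(d)$.

Distinct lines in this sum are non-isomorphic modules. Indeed, an isomorphism $y_1\mapsto fy_2$ makes $y_1/(fy_2)$ a constant, hence an element of $\bar k$. So every submodule of the sum is a sum of some of these lines. Since $\Gamma$ permutes them transitively, $W$ is simple.

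Any nonzero $u\in W$ therefore satisfies $k\langle u\rangle=k(W)$ and solves an equation of order $\dim W\le\mu(d)$. The conjugates of $[y]$ generate a free abelian group, of rank $d$ by minimality. If $y_1,\dots,y_d$ represent a basis, then $\bar k(W)=\bar k(y_1,\dots,y_d)$. The $y_j$ are algebraically independent by (P3). So $k\langle u\rangle$ is a block of dimension $d$.

*Case 2: $\Lambda=1$.* Take $V$ as in Lemma 3.2. Then $\bar k\otimes V$ has a basis $1,y_1,\dots,y_d$ with $y_j'=a_jy_j+b_j$ and $a_j,b_j\in\bar k$. We claim that the $y_j$ are algebraically independent over $\bar k$.

Otherwise, take a relation $\sum f_j\,dy_j=0$ in $\Omega_{K\bar k/\bar k}$ with the fewest nonzero terms. After renumbering and scaling, $f_1=1$. Applying $D-a_1$ gives the shorter relation
$$\sum_j\bigl(f_j'+(a_j-a_1)f_j\bigr)\,dy_j=0.$$
Thus $f_j'=(a_1-a_j)f_j$ for all $j$. Since $\Lambda=1$, all $f_j$ lie in $\bar k$. Then $d(\sum f_jy_j)=0$, so $\sum f_jy_j\in\bar k$. This contradicts the choice of the basis.

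Now take any $u\in V\setminus k$. As $V/k$ is simple, $k\langle u\rangle=k(V)$, which is a block of dimension $d$. The element $u$ solves a homogeneous equation of order at most $\dim V=d+1\le\mu(d)$.

This proves (b) and the "only if" part of (a).

### The converse in (a)

Work in a differentially closed field containing $K$. Suppose that $K_{i-1}$ lies in a liouvillian extension $E'$ of $k$. If $K_i/K_{i-1}$ is finite, then $E'K_i$ is liouvillian.

If $K_i/K_{i-1}$ is a block, there is a finite extension $\ell$ of $K_{i-1}$ containing the $a_j$ and $b_j$, with $K_i\subseteq\ell(y_1,\dots,y_d)$. Adjoin to $E'\ell$ nonzero solutions $z_j$ of $z_j'=a_jz_j$. Then adjoin the elements $y_j/z_j$, whose derivatives are $b_j/z_j$. The result is liouvillian over $k$ and contains $K_i$.

### Optimality

Choose $r\le n$ and a finite group $G\subseteq\mathrm{GL}_r(\mathbb Z)$ whose nonzero orbits all have size at least $\mu(n)$. Let $y_1,\dots,y_r$ be differential indeterminates, and put
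$$E=\mathbb C\langle y_1,\dots,y_r\rangle,\qquad \ell=\mathbb C\langle y_1'/y_1,\dots,y_r'/y_r\rangle .$$
Then $C_E=\mathbb C$ and $E=\ell(y_1,\dots,y_r)$. The $y_j$ are algebraically independent over $\ell$, because all scalings $y_j\mapsto c_jy_j$ with $c_j\in\mathbb C^\times$ fix $\ell$.

The group $G$ acts on $E$ by the differential automorphisms $y^\lambda\mapsto y^{g\lambda}$, for $\lambda\in\mathbb Z^r$, and it preserves $\ell$. Put $k=\ell^G$ and $K=E^G$. Then $E/k$ is liouvillian and $\operatorname{trdeg}(K/k)=r$.

Suppose $u\in K$ is killed by a nonzero operator $P\in k[\partial]$ of order $m<\mu(n)$. Expand $u=\sum c_\lambda y^\lambda$ in $\ell((y_1))\cdots((y_r))$. The derivation acts termwise and preserves each line $\ell y^\lambda$, so $P$ kills every term. The nonzero terms are elements of $E$ that are linearly independent over $\mathbb C$. Hence there are at most $m$ of them.

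So $u$ is a Laurent polynomial whose support is $G$-stable and has fewer than $\mu(n)$ elements. The support is therefore contained in $\{0\}$, and $u\in\ell\cap K=k$. This proves (c). ∎

## 5. Proof of Theorem 2

In this section $E/k$ is liouvillian, with tower $E_i=E_{i-1}(t_i)$, and $C_E=C_k=C$. Algebraic closures are taken in $\bar U$, whose field of constants is $\bar C$.

### Unipotence makes the Galois action trivial

**Lemma 5.1.** *Let $k\subseteq F\subseteq E$, with $k$ algebraically closed in $F$ and $\Omega_{F/k}$ unipotent. Then $\Gamma=\operatorname{Gal}(\bar k/k)$ acts trivially on $\Lambda=\Lambda(F\bar k/\bar k)$.*

*Proof.* The group $\Lambda$ is torsion-free, the orbits of $\Gamma$ are finite, and a unipotent rational matrix of finite order is the identity. So an element $g\in\Gamma$ acts trivially as soon as some power of $g-1$ kills $\Lambda$.

Since $C$ is algebraically closed in $E$, every automorphism of $\bar C/C$ extends to an automorphism of $\bar E/E$. Thus every element of $\Gamma$ is a product $\tau\sigma$, where $\tau$ is induced by an element of $\operatorname{Aut}(\bar E/E)$ and $\sigma$ fixes $\bar C$. We treat the two factors separately.

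*The factor $\tau$.* Let $\Lambda_i$ be the subgroup of classes represented in $\bar E_i$, so that $\Lambda_0=1$. We show that $[\tau y/y]\in\Lambda_{i-1}$ for $[y]\in\Lambda_i$.

Put $N=\bar E_{i-1}$, a $\tau$-stable field. The assertion is clear if $y\in N$. Otherwise $y$ and $t_i$ are both transcendental over $N$, and they are algebraically dependent over $N$. By (P3), $t_i$ is an exponential and $y^pt_i^q\in N$ for some integers $p\neq0$ and $q$. Since $\tau$ fixes $t_i$, we get $(\tau y/y)^p\in N$, and so $\tau y/y\in N$. Hence $\tau$ acts trivially.

*The factor $\sigma$.* Choose a basis $\omega_1,\dots,\omega_m$ of $\Omega_{F/k}$ with $D\omega_j\in\sum_{i<j}F\omega_i$. It is also a basis of $\Omega_{F\bar k/\bar k}$, and it is fixed by the natural semilinear action of $\Gamma$. Let $\Lambda^j$ be the subgroup of classes $[y]$ for which
$$dy/y=f_1\omega_1+\dots+f_j\omega_j\qquad\text{with } f_i\in F\bar k.$$
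Then $\Lambda^0=1$ and $\Lambda^m=\Lambda$.

For such $y$ we have $D(dy/y)=d(y'/y)=0$. The coefficient of $\omega_j$ gives $f_j'=0$. So $f_j\in\bar C$, and $\sigma$ fixes $f_j$. It follows that $[\sigma y/y]\in\Lambda^{j-1}$. Hence $\sigma$ acts trivially. ∎

**Proposition 5.2.** *Let $k\subseteq K\subseteq F\subseteq E$, with $\Omega_{F/k}$ unipotent and $K$ algebraically closed in $F$. Then $K/k$ is a first-order tower.*

The case $F=E$ is the known theorem on relatively algebraically closed subfields. We also need the case $F=K$.

*Proof.* By (1), the hypotheses persist when $k$ is replaced by a field between $k$ and $K$. The algebraic closure of $k$ in $F$ is finite over $k$ and lies in $K$. So we may assume that $k$ is algebraically closed in $F$ and that $K\ne k$. By induction on the transcendence degree, it suffices to show that the simple module $W=V/k$ of Lemma 3.2 has dimension one.

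The map $d:V\to\Omega_{F/k}$ is $k$-linear, commutes with the derivations, and has kernel $k$. So $W$ embeds in $\Omega_{F/k}$. Take the basis $\omega_i$ as in the previous proof, and let $j$ be least such that $W\subseteq\sum_{i\le j}F\omega_i$. Taking the coefficient of $\omega_j$ defines a nonzero morphism $W\to F$ of differential $k$-modules. It is injective because $W$ is simple. We may thus regard $W$ as a differential subspace of $F$.

The module $\bar k\otimes W\subseteq F\bar k$ has a one-dimensional submodule $\bar ky$, and then $y'/y\in\bar k$. By Lemma 5.1 this line is $\Gamma$-stable. By (P2) it descends to a one-dimensional submodule of $W$. Hence $\dim W=1$. ∎

### Proof of (a)

We first make two observations about a first-order tower $K/k$ with transcendental steps $u_i'=a_iu_i+b_i$, for $1\le i\le n$.

**(O1)** The $du_i$ form a basis of $\Omega_{K/k}$, and $D\,du_i\equiv a_i\,du_i$ modulo $du_1,\dots,du_{i-1}$. So the composition factors of $\Omega_{K/k}$ are the modules $M(a_i)$.

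**(O2)** Suppose $z_i\ne0$ and $z_i'=a_iz_i$ for each $i$. Then $K(z_1,\dots,z_n)/k$ has a liouvillian tower with at most $n$ exponentials and at most $n$ integrals. To see this, replace the adjunction of $u_i$ by the adjunction of $z_i$ and then of $u_i/z_i$, whose derivative is $b_i/z_i$.

If $K/k$ is liouvillian, then $\Omega_{K/k}$ is unipotent by (P5). Conversely, suppose $\Omega_{K/k}$ is unipotent. Proposition 5.2 with $F=K$ shows that $K$ is a first-order tower. By (O1) and (P4), the $z_i$ can be chosen in $K$. By (O2), $K/k$ is liouvillian. ∎

### Proof of (b)

Let $S$ be the direct sum of the composition factors of $\Omega_{K/k}$. Fix a basis of $S$. The coordinate vectors of elements killed by $D$ are the solutions of a system $Y'=AY$ with $A\in M_n(K)$.

**Claim.** *If $K\subseteq L\subseteq U$ and $L/k$ is liouvillian, then this system has a fundamental matrix in $\mathrm{GL}_n(L)$.*

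Let $K^0$ be the algebraic closure of $K$ in $L$. By Proposition 5.2, applied with $L$ in place of both $F$ and $E$, the extension $K^0/k$ is a first-order tower. By (O1), the module $K^0\otimes\Omega_{K/k}=\Omega_{K^0/k}$ has composition factors $M(a_1),\dots,M(a_n)$, with $a_i\in K^0$. The module $K^0\otimes S$ has the same factors, and it is semisimple by (P4). Therefore
$$K^0\otimes_KS\cong M(a_1)\oplus\dots\oplus M(a_n).\tag{2}$$

By (1), $L\otimes\Omega_{K^0/k}$ is a submodule of the unipotent module $\Omega_{L/k}$. So each $M(a_i)$ becomes trivial over $L$; that is, there are $z_i\in L^\times$ with $z_i'=a_iz_i$. By (2), $L\otimes S$ is a direct sum of trivial modules. This proves the claim.

Apply the claim to $L=E$ to obtain a fundamental matrix $Z$, and put $H=K(Z)\subseteq E$. Any two fundamental matrices over $U$ differ by a right factor in $\mathrm{GL}_n(C)$. So $H$ is contained in every $L$ as in the claim.

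It remains to show that $H/k$ is liouvillian. The module $H\otimes\Omega_{K/k}$ is unipotent, since it has a filtration whose graded module is $H\otimes S$. The module $\Omega_{H/K}$ is spanned by the entries of $Z^{-1}dZ$, and
$$D(Z^{-1}dZ)=-Z^{-1}A\,dZ+Z^{-1}A\,dZ=0.$$
So $\Omega_{H/K}$ is unipotent too. By (1), $\Omega_{H/k}$ is unipotent, and by (a), $H/k$ is liouvillian.

Finally, suppose $K$ is an intersection of liouvillian extensions in $U$. Then $H$ lies in each of them, so $H=K$. ∎

### Proof of (c) and (d)

**Lemma 5.3.** *Let $L\subseteq L'\subseteq U$ be liouvillian over $k$. Any tower for $L'$ has at least as many transcendental integrals as any tower for $L$, and at least as many transcendental exponentials.*

*Proof.* Let $s_1,\dots,s_p$ and $t_1,\dots,t_q$ be the transcendental generators of the towers for $L$ and $L'$. Put
$$N_{ij}=\overline{k(s_1,\dots,s_i,t_1,\dots,t_j)}.$$
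These are differential fields. For $1\le i\le p$, let $j=\pi(i)$ be least such that $s_i\in N_{i-1,j}$. Then $j\geq1$.

Over $N=N_{i-1,j-1}$, the elements $s_i$ and $t_j$ are both transcendental, and they are algebraically dependent. By (P3), they are both integrals or both exponentials. Moreover, $i$ is the least index with $t_j\in N_{i,j-1}$. So $\pi$ is injective. ∎

Together with (b), the lemma gives the minimality in (c).

Use the notation of the claim, with $L=E$. By (2), $HK^0=K^0(z_1,\dots,z_n)$. By (O2), this field has a tower with at most $n$ quadratures of each kind. Lemma 5.3 gives the same bounds for $H$.

The total number of quadratures in a tower for $H$ is
$$\operatorname{trdeg}(H/k)=n+\operatorname{trdeg}\bigl(\bar K(z_1,\dots,z_n)/\bar K\bigr).$$
A product $\prod z_i^{m_i}$ lies in $\bar K$ exactly when $\sum m_ia_i=f'/f$ for some $f\in\bar K^\times$. By (P3), the last transcendence degree is $\rho$. This proves (d).

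To see that both minima can equal $n$, take $k=\mathbb C(x)$ and let $U$ be the field of meromorphic germs at $x=1$. Choose $\lambda_1,\dots,\lambda_n\in\mathbb C$ linearly independent over $\mathbb Q$, and put
$$z_i=e^{\lambda_ix},\qquad w_i=\int\frac{dx}{xz_i},\qquad u_i=z_iw_i .$$
Then $u_i'=\lambda_iu_i+1/x$. The $z_i$ are algebraically independent over $k$ by (P3).

Suppose $g=\sum c_iw_i\in k(z_1,\dots,z_n)$ with $c_i\in\mathbb C$. Expand $g$ in $k((z_1))\cdots((z_n))$. The coefficient $h\in\mathbb C(x)$ of the monomial $z_i^{-1}$ satisfies $h'-\lambda_ih=c_i/x$. The left side cannot have a simple pole, so $c_i=0$.

By (P3), the $2n$ elements $z_i,w_i$ are therefore algebraically independent over $k$. For $K=k(u_1,\dots,u_n)$ we have $\Omega_{K/k}=\bigoplus M(\lambda_i)$. Hence $H=k(z_1,\dots,z_n,w_1,\dots,w_n)$, which has a tower with $n$ quadratures of each kind. ∎

**Remark 5.4 (the hypothesis on constants is needed).** The field $K=\mathbb R(\cos x,\sin x)$ lies in the liouvillian extension $\mathbb C(e^{ix})$ of $\mathbb R$. Its module of differentials is trivial, with generator $d(\sin x)/\cos x$. But $K/\mathbb R$ is not liouvillian: $\mathbb R$ is algebraically closed in $K$, and no nonconstant periodic function satisfies $t'\in\mathbb R$ or $t'/t\in\mathbb R$. So (a) fails if new constants are allowed.

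Now take the preceding example with $n=1$, and adjoin a transcendental constant $c$. The liouvillian fields $K(z_1)$ and $K(cz_1)$ intersect in $K$, which is not liouvillian. So (b) fails too.

**Remark 5.5 (statement II).** Suppose $E$ is built from integrals alone. When there are no new constants, an integral that is algebraic over a field lies in that field, as one sees by taking the trace. So $E$ is purely transcendental over every intermediate field.

By Proposition 5.2, $K$ is then a first-order tower $K_i=K_{i-1}(u_i)$ without algebraic steps. The proof of the claim gives $z_i\in E^\times$ with $z_i'=a_iz_i$. Lemma 5.3, over the base $K_{i-1}$, shows that $z_i$ is algebraic over $K_{i-1}$, and hence lies in it. Thus $K_i=K_{i-1}(u_i/z_i)$ with $(u_i/z_i)'\in K_{i-1}$.

## 6. Proof of Theorem 3

Now $C=C_k$ is algebraically closed, and $U$ is differentially closed with constants $C$. We use Kolchin's Galois theory [K73, Chapter VI], [K74].

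For a strongly normal extension $P/N$, the intermediate fields $M$ correspond to the closed subgroups $\operatorname{Gal}(P/M)$ of an algebraic group over $C$. This subgroup has dimension $\operatorname{trdeg}(P/M)$. It is connected exactly when $M$ is algebraically closed in $P$. It is normal exactly when $M/N$ is strongly normal, and the quotient is then $\operatorname{Gal}(M/N)$. We also need the following facts.

**(G1)** A strongly normal extension of a subfield $N$ of $U$ embeds in $U$ over $N$. The compositum of two strongly normal extensions of $N$ in $U$ is strongly normal.

**(G2)** Let $P\subseteq U$ be strongly normal over $N$, and let $N\subseteq N'\subseteq U$. Then $PN'/N'$ is strongly normal, and restriction identifies its group with $\operatorname{Gal}(P/P\cap N')$. In particular, a classical field over $k$ is classical over every intermediate field.

**(G3)** If $L$ is classical over an algebraically closed field $N$ and $y\in L\setminus N$, then $N\langle y\rangle$ contains a field $M\supsetneq N$ that lies in a strongly normal extension of $N$.

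Fact (G3) is the first step of the tower given by [KS, Theorem 1.3], stated in §1. To apply that theorem, we check that $y$ lies in an iterated strongly normal extension of $N$. A strongly normal extension of an algebraically closed field $\bar F$ is generated by a $G$-primitive $g$ [K73, Chapter VI]. Its logarithmic derivative is defined over a finite Galois extension $F'$ of $F$, and $F'(g)/F'$ is strongly normal. By induction, $L$ is the algebraic closure of an iterated strongly normal extension of $N$. One further finite Galois step contains $y$. Conversely, by (G2), the algebraic closure of an iterated strongly normal extension is classical.

Call a subgroup $B$ of a connected algebraic group $G$ *subnormal* if there is a chain of closed connected subgroups $G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_s=B$.

**Lemma 6.1.** *Let $G$ be a connected algebraic group over $C$. Let $J$ be maximal among its proper closed connected subgroups, of codimension $d$. Suppose $J$ contains no nontrivial normal subgroup of $G$. Then:*

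*(a) $J$ contains no nontrivial subnormal subgroup of $G$;*

*(b) $\dim G\le d(d+2)$.*

*Proof.* By maximality, $G=JA$ for every nontrivial closed connected normal subgroup $A$.

(a) Let $A$ be minimal among such subgroups. We show that $A$ normalises every subnormal subgroup $B$. We prove this for all connected groups $G$, by induction on the length $s$ of the chain. The case $s=0$ is clear.

The group $[A,G_1]$ is closed, connected, normal in $G$, and contained in $A\cap G_1$. If it is trivial, then $A$ centralises $B$. Otherwise it equals $A$, so $A\subseteq G_1$. In that case choose a minimal nontrivial closed connected normal subgroup of $G_1$ inside $A$. Its $G$-conjugates are also minimal in $G_1$, so they normalise $B$ by induction. They generate $A$, so $A$ normalises $B$.

Now suppose $B\subseteq J$. Since $G=JA$, all conjugates of $B$ lie in $J$. They generate a normal subgroup of $G$, so $B=1$.

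(b) Suppose first that $G$ has a nontrivial closed connected commutative normal subgroup $A$. Then $J\cap A$ is normal in $JA=G$, hence trivial, so $\dim A=d$. The kernel of $J\to\mathrm{GL}(\operatorname{Lie}A)$ is normal in $J$ and centralises $A$, so it is trivial too. Hence $\dim G\le d+d^2$.

Otherwise $G$ has finite centre, so it is linear, and it is semisimple. The Lie algebra $\mathfrak j$ then contains no nonzero ideal of $\mathfrak g$. By the Borel–Tits theorem [Hu, §30], a non-reductive connected subgroup of $G$ lies in a proper parabolic subgroup. So $J$ is reductive or parabolic.

If $J$ is reductive, write $\mathfrak g=\mathfrak j\oplus\mathfrak m$ as $J$-modules. The kernel of $\mathfrak j\to\mathfrak{gl}(\mathfrak m)$ is an ideal of $\mathfrak g$, hence zero. So $\dim G\le d+d^2$.

If $J$ is parabolic, write $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$, where $\mathfrak j=\mathfrak l\oplus\mathfrak n$ is a Levi decomposition. The $\mathfrak l$-modules $\mathfrak n$ and $\mathfrak n^-$ are dual and have dimension $d$. The kernel of $\mathfrak l\to\mathfrak{gl}(\mathfrak n)$ therefore kills both, so it is an ideal of $\mathfrak g$, hence zero. So $\dim G\le2d+d^2$. ∎

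**Lemma 6.2.** *Let $N$ be algebraically closed, $P\subseteq U$ strongly normal over $N$, and $L$ classical over $N$. Then $\operatorname{Gal}(P/P\cap L)$ is subnormal in $\operatorname{Gal}(P/N)$.*

*Proof.* Let $N=L_0\subseteq\dots\subseteq L_s=L$ be a defining chain, and put $G_j=\operatorname{Gal}(P/P\cap L_j)$. This group is connected, because $P\cap L_j$ is algebraically closed in $P$.

Write $L_j=\bar Q$ with $Q/L_{j-1}$ strongly normal. By (G1) and (G2), $PQ/L_{j-1}$ is strongly normal, and restriction maps its group onto $G_{j-1}$. The normal subgroup $\operatorname{Gal}(PQ/Q)$ has image $\operatorname{Gal}(P/P\cap Q)$, which is therefore normal in $G_{j-1}$.

This image contains $G_j$ and has the same dimension, since $\operatorname{trdeg}(PQ/Q)=\operatorname{trdeg}(PL_j/L_j)$. So $G_j$ is its identity component, and $G_j\trianglelefteq G_{j-1}$. ∎

*Proof of Theorem 3.* Choose a maximal chain of algebraically closed differential fields
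$$\bar k=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_m=\bar K .$$
Put $d_i=\operatorname{trdeg}(K_i/K_{i-1})$, so that $\sum d_i=n$.

Fix $i$. By (G3) and (G1), there are a strongly normal extension $P_i\subseteq U$ of $K_{i-1}$ and a field $M_i$ with $K_{i-1}\subsetneq M_i\subseteq K_i\cap P_i$. By maximality of the chain, $\bar M_i=K_i$. Replace $M_i$ by $K_i\cap P_i$. Then $G=\operatorname{Gal}(P_i/K_{i-1})$ and $J=\operatorname{Gal}(P_i/M_i)$ are connected, and $J$ has codimension $d_i$.

Replace $P_i$ by the fixed field of $\bigcap_{g\in G}gJg^{-1}$. Then $J$ contains no nontrivial normal subgroup of $G$. Moreover, $J$ is maximal among proper closed connected subgroups. Indeed, for a closed connected subgroup strictly between $J$ and $G$, the algebraic closure of its fixed field would lie strictly between $K_{i-1}$ and $K_i$. So Lemma 6.1 applies.

Let $L$ be any classical field containing $K$. It contains $K_i$ and is classical over $K_{i-1}$. The group $\operatorname{Gal}(P_i/P_i\cap L)$ lies in $J$, and it is subnormal in $G$ by Lemma 6.2. By Lemma 6.1(a) it is trivial. Thus $P_i\subseteq L$.

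Now put $N_0=\bar k$ and $N_i=\overline{N_{i-1}P_i}$. Then $N_i\supseteq\bar M_i=K_i$. By (G2), each $N_{i-1}P_i/N_{i-1}$ is strongly normal. So $\widehat K=N_m$ is classical and contains $K$. By the previous paragraph, it lies in every classical field containing $K$. By Lemma 6.1(b),
$$\operatorname{trdeg}(\widehat K/k)\le\sum_i d_i(d_i+2)\le n(n+2).$$

For sharpness, recall that every complex linear algebraic group is the group of a Picard–Vessiot extension of $k=\mathbb C(x)$ [TT]. Let $P/k$ have group $\mathrm{PGL}_{n+1}(\mathbb C)$, and let $K$ be the fixed field of the stabiliser $J$ of a point of $\mathbb P^n$. Then $\operatorname{trdeg}(K/k)=n$.

The group is connected, so it is also the group of $P\bar k/\bar k$. It is simple, so $J$ contains no nontrivial subnormal subgroup. By Lemma 6.2, every classical field containing $K$ contains $P$. Hence $\widehat K=\bar P$, which has transcendence degree $(n+1)^2-1=n(n+2)$. ∎
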